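\documentclass[a4paper,UKenglish]{lipics-v2021}
\usepackage{tikz}
\nolinenumbers
\hideLIPIcs

\title{The Pathwidth and Feedback Vertex Set Thresholds for Geodetic Set}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{Pathwidth and Feedback Vertex Set Thresholds for Geodetic Set}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Theory of computation~Parameterized complexity and exact algorithms}
\keywords{Geodetic Set, pathwidth, feedback vertex set, planar graphs}

\newcommand{\gs}{\textsc{Geodetic Set}}
\newcommand{\ls}{\textsc{Layered Supply}}
\newcommand{\NP}{\textsf{NP}}
\newcommand{\yes}{\textsc{Yes}}
\newcommand{\pw}{\mathtt{pw}}
\newcommand{\tw}{\mathtt{tw}}
\newcommand{\fvs}{\mathtt{fvs}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\val}{val}

\begin{document}
\maketitle

\begin{abstract}
The \gs\ problem asks for at most $k$ vertices of a graph such that the shortest paths between them cover all vertices. Tale [IPEC 2025] showed that it is \NP-complete on graphs of pathwidth $17$ and feedback vertex set number $13$. We find the exact threshold for each parameter. The problem is solvable in polynomial time at pathwidth $3$ and is \NP-complete at pathwidth $4$. It is solvable in polynomial time at feedback vertex set number $1$ and is \NP-complete at feedback vertex set number $2$. Our hard instances are planar and bipartite, and both parameters are small on them: the pair (pathwidth, feedback vertex set number) is at most $(4,3)$ in one family and at most $(5,2)$ in the other. This classifies the problem for every pair of bounds except $(4,2)$.
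\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $G$ be a simple undirected graph. The \emph{interval} $I(u,v)$ consists of the vertices that lie on a shortest path from $u$ to $v$. For $S\subseteq V(G)$, put $I(S)=\bigcup_{u,v\in S}I(u,v)$. We say that $S$ \emph{covers} the vertices of $I(S)$, and that $S$ is a \emph{geodetic set} if $I(S)=V(G)$. Given $G$ and an integer $k$, the \gs\ problem of Harary, Loukakis, and Tsouros~\cite{HLT93} asks whether $G$ has a geodetic set with at most $k$ vertices.

Like other problems defined through distances, \gs\ is difficult even on tree-like graphs, because distances can carry a lot of information across a small separator. Kellerhals and Koana~\cite{KK22} showed that it is \textsf{W}[1]-hard for the combined parameter pathwidth, feedback vertex set number, and solution size. Tale~\cite{Tale25} then showed that it is \NP-complete on graphs of pathwidth $17$ and feedback vertex set number $13$. To our knowledge, these remain the smallest constants in the literature; see~\cite{CDFGL26,CDFMOT26}. At the other end, the problem is easy on trees and on outerplanar graphs~\cite{Mezzini18}. We determine where hardness begins for each of the two parameters.

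\begin{theorem}
\label{thm:hard}
\gs\ is \NP-complete on planar bipartite graphs of
\begin{enumerate}
\item pathwidth at most $4$ and feedback vertex set number at most $3$, and on those of
\item pathwidth at most $5$ and feedback vertex set number at most $2$.
\end{enumerate}
\end{theorem}

\begin{theorem}
\label{thm:easy}
\gs\ is solvable in polynomial time on graphs of pathwidth at most $3$, and on graphs of feedback vertex set number at most $1$.
\end{theorem}

Thus, unless $\mathsf{P}=\mathsf{NP}$, neither pathwidth $4$ nor feedback vertex set number $2$ can be lowered, even if the other parameter is unrestricted. Table~\ref{tab:summary} shows the joint classification. One pair of bounds, $(4,2)$, remains open.

\begin{table}[h]
\centering
\caption{\gs\ on graphs of pathwidth at most $p$ and feedback vertex set number at most $f$. The last row and the last column include the unbounded case.}
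\label{tab:summary}
\begin{tabular}{c|ccc}
 & $f\le 1$ & $f=2$ & $f\ge 3$\\ \hline
$p\le 3$ & polynomial & polynomial & polynomial\\
$p=4$ & polynomial & open & \NP-complete\\
$p\ge 5$ & polynomial & \NP-complete & \NP-complete
\end{tabular}
\end{table}

Our reduction takes two ideas from~\cite{Tale25}. Pendant vertices cover the parts of the graph that only fix distances. Also, three routes between two vertices are balanced so that a designated one is shortest only when two encoded numbers agree. In~\cite{Tale25}, the gadgets are attached in parallel to common vertices, and every bag has to hold all of these vertices. We instead place the gadgets one after another on the rim of a wheel. A gadget interacts with its neighbours and with a position roughly opposite to it. A signal that crosses the wheel twice returns with a shift, and so the rim can simulate a two-dimensional array.

The algorithm rests on the fact that a separator contained in \emph{two} balls of bounded radius carries little information, however far apart the balls are. This combines two known ideas. Bounded distance profiles were used for \gs\ by Foucaud et al.~\cite{FGK24} and, in relative form, by Chakraborty et al.~\cite{CDFMOT26}; they handle separators inside one ball. Hota~\cite{Hota26} used the extreme differences of distances to a two-vertex separator to solve \textsc{Monitoring Edge-Geodetic Set} at treewidth two. We prove that every graph of pathwidth three can be decomposed along separators that lie in two balls of radius one. The algorithm also applies to graphs of treewidth two, a case asked about in~\cite{KK22,CDFGL26}. This gives the second half of Theorem~\ref{thm:easy}.

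\subparagraph*{Related Work}
\gs\ is \NP-hard on subcubic partial grids~\cite{CGR23} and on interval graphs~\cite{CDFGL26}. It is fixed-parameter tractable for treedepth and for feedback edge set number~\cite{KK22}, for treewidth plus diameter~\cite{FGK24}, and for bag-connected treewidth~\cite{CDFMOT26}. A directed analogue of Tale's theorem appears in~\cite{FGL26}. For the related \textsc{Metric Dimension} problem, Li and Pilipczuk~\cite{LP22} proved \NP-hardness at constant pathwidth, and Benoit~\cite{Benoit26} recently did so at treewidth two.

\section{Preliminaries}
\label{sec:prelim}

The length of a path is its number of edges, and $\dist(u,v)$ denotes distance in $G$. We have $I(u,u)=\{u\}$. Components can be solved separately, so we assume that $G$ is connected. A vertex of degree one is \emph{pendant}. It is not internal to any path, and so every geodetic set contains it. To \emph{join} two vertices by a path means to add a path between them whose internal vertices are new.

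\subparagraph*{Structural Parameters.}
The \emph{feedback vertex set number} $\fvs(G)$ is the least number of vertices whose deletion leaves a forest. A \emph{tree decomposition} of $G$ assigns a \emph{bag} of vertices to each node of a tree, so that each edge lies in a bag and the bags containing any given vertex form a nonempty subtree. Its \emph{width} is the largest bag size minus one. Its \emph{adhesion sets} are the intersections of adjacent bags. The \emph{treewidth} $\tw(G)$ is the least possible width, and the \emph{pathwidth} $\pw(G)$ is the least width when the tree must be a path.

We have $\tw(G)\le\fvs(G)+1$. Caterpillars have pathwidth at most one, and subdivided stars have pathwidth at most two. For fixed $w$, a tree or path decomposition of width at most $w$ can be found in polynomial time whenever one exists~\cite{Bod96,BK96}.

\section{NP-Hardness}
\label{sec:hardness}

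This section proves Theorem~\ref{thm:hard}. We reduce from the following problem, which we call \ls.

An instance consists of an even integer $W\ge20$, given in unary, and an even number $m\ge2$ of \emph{layers}. Each layer is a set of even integers in $[0,W]$, called its \emph{points}. Points of different layers are regarded as different objects. Every point is a \emph{post}, a \emph{selector}, or a \emph{demand}. Two points of a layer are \emph{consecutive} if no point of the layer lies between them. We require the following.
\begin{description}
\item[(A)] In every layer, $0$ and $W$ are posts, and no two selectors are consecutive. The first layer has no demand.
\item[(B)] For every demand $x$ of layer $j$, at most one point of layer $j-1$ lies in $[x-2,x+2]$. If there is such a point, it is a selector, called the \emph{supplier} of $x$.
\end{description}
A \emph{solution} declares every selector to be either \emph{active} or \emph{lent} to one demand consecutive with it, in such a way that every demand receives a lent selector or has an active supplier. The question is whether a solution exists.

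\begin{lemma}
\label{lem:layered}
\ls\ is \NP-hard.
\end{lemma}

\begin{proof}
De Berg and Khosravi~\cite{BK12} proved that satisfiability is \NP-hard for formulas of the following kind. Each clause has at most three literals, which are all positive or all negative. The formula comes with a crossing-free drawing in which the variables $\xi_1,\dots,\xi_n$ are disjoint segments of a horizontal line, in this order. Each clause is a horizontal segment joined to its variables by vertical \emph{legs}. Positive clauses lie above the line and negative clauses below it. Consequently, if a leg of a clause $C'$ lies between two legs of another clause of the same sign, then all legs of $C'$ lie between those two legs.

\emph{Operations.}
We build the layers one at a time, allowing negative points for now. Some selectors are called \emph{wires}. We maintain this invariant: the wires of a layer are multiples of $20$, any two of them differ by at least $40$, and every other point of the layer differs from each wire by at least $10$. The first layer consists of one wire at $0$. All later wires are labelled with literals.

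To obtain the next layer, we apply one of the following operations to a wire $p$, or to successive wires $p_1<\dots<p_q$, of the current layer. The points created by the operation form a \emph{block} of the next layer.
\begin{itemize}
\item \emph{Switch for $\xi_i$.} Create a demand $p+6$ and two wires $p-20$ and $p+20$, labelled $\xi_i$ and $\neg\xi_i$, respectively.
\item \emph{Copy.} Create a wire $p-20$, a demand $p-2$, a post $p$, a demand $p+2$, and a wire $p+20$. Both wires inherit the label of $p$.
\item \emph{Test.} Create demands $p_1,\dots,p_q$ and selectors $p_1+20,\dots,p_{q-1}+20$. These selectors are not wires.
\item \emph{Drop.} Create nothing for $p$.
\end{itemize}
Every other wire $u$ of the current layer gives a \emph{relay} block, consisting of a demand $u$ and a wire with the label of $u$. The new wire is $u-20$ if $u$ lies to the left of the wires being operated on, and $u+20$ otherwise. The ends of all blocks are multiples of $20$, and different blocks are at least $20$ apart. We add a post at distance $10$ to the right of every block. The invariant holds for the new layer.

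By the invariant, the demand of a switch has no supplier, and every other demand has as its supplier the wire from which it arose. In both cases (B) holds. When all layers have been built, we translate them by a common even number so that they lie in $[10,W-10]$ for an even $W$, and add the posts $0$ and $W$ to each. If necessary, we append a layer with only these two posts to make $m$ even. Now (A) holds as well, $W=O(m)$, and every block has a post on each side.

\emph{The sequence of operations.}
Call the first wire the \emph{centre}. For $i=1,\dots,n$, do the following.
\begin{enumerate}
\item Apply a switch for $\xi_i$ to the centre. Call the new wires the positive and the negative \emph{master}.
\item Go through the legs above $\xi_i$ from left to right. For each, copy the positive master. Assign the left copy to the leg, and let the right copy be the new positive master. If this is the last leg of a clause $C$, test the wires assigned to the legs of $C$.
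\item Treat the legs below $\xi_i$ in the same way, using the negative master and assigning the right copy to the leg.
\item Drop the positive master, and let the negative master be the new centre.
\end{enumerate}
Names and assignments are passed on through relays. The wires to the left of the masters belong to the processed legs of untested positive clauses, and they appear in the order of those legs. When the last leg of a positive clause $C$ is reached, every other positive clause with a leg between two legs of $C$ has already been tested. So the wires of $C$ are successive, as a test requires. The negative side is symmetric. The number of layers is linear in the size of the formula.

\emph{Correctness.}
Take a satisfying assignment. Make the first wire active, and also every wire whose label is true. Lend every other wire to the demand consecutive with it in its block. This satisfies the demands of all switches, copies, and relays. In a test block, some demand has an active supplier. The $q-1$ selectors alternate with the $q$ demands, so they can be lent to the other $q-1$ demands. This gives a solution.

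Conversely, take a solution. At most one wire of each switch is active, since the demand of the switch has no supplier. Hence there is a truth assignment under which all active wires of switches have true labels. Consider an active wire of a copy or relay. It is the only selector consecutive with its demand, so the supplier of that demand is active. By induction, every active labelled wire has a true label. A test block has more demands than selectors, so one of its demands has an active supplier. Hence every clause is satisfied.
\end{proof}

\paragraph*{Reduction}
Fix an instance of \ls, and let $N$ be its number of selectors. We construct two graphs $G_1$ and $G_2$, one for each part of Theorem~\ref{thm:hard}. We write $G$ for either of them. Put $M=2mW$ and $K=10M$. See Figure~\ref{fig:wheel}.

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.9,
  v/.style={circle,fill,inner sep=1.5pt},
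  p/.style={rectangle,draw,fill=white,inner sep=2.6pt}]
\draw[thick] (-5,0)--(-3.5,1.3)--(3.5,1.3)--(5,0)--(3.5,-1.3)--(-3.5,-1.3)--cycle;
\foreach \x in {-2.7,-0.9,0.9,2.7}{
  \draw[double] (\x,1.3)--(0,0);
  \draw[double] (\x,-1.3)--(0,0);}
\draw[dashed] (0.9,1.3)--(0.9,2)--(-5,2)--(-5,0);
\draw[dashed] (-0.9,-1.3)--(-0.9,-2)--(5,-2)--(5,0);
\foreach \y in {-1.3,1.3}{
  \node[p] at (-2.7,\y) {}; \node[p] at (2.7,\y) {};
  \node[v] at (-0.9,\y) {}; \node[v] at (0.9,\y) {};}
\node[p] at (0.9,2) {}; \node[p] at (-0.9,-2) {};
\node[p,label=left:$b$] at (-5,0) {};
\node[p,label=right:$c$] at (5,0) {};
\node[v] at (0,0) {}; \node at (0.9,0) {$a$};
\node at (4.5,1.05) {$R_1$}; \node at (-4.5,-1.05) {$R_2$};
\end{tikzpicture}
\caption{The shape of $G_1$, not to scale. Each rim shows one layer with two posts, a selector, and a demand. Double lines are bundles, dashed lines are chords, and squares have a pendant neighbour. In $G_2$, the chords of $R_2$ also end at $b$, and the bundles of its selectors are raised on stems.}
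\label{fig:wheel}
\end{figure}

\medskip
\noindent\textbf{Offsets.}
Put $o_1=0$, and for $2\le j\le m$ let
\[
o_j-o_{j-1}=
\begin{cases}
2W-2 & \text{in } G_1,\\
-(2W-2) & \text{in } G_2, \text{ if } j \text{ is even},\\
4W-2 & \text{in } G_2, \text{ if } j \text{ is odd}.
\end{cases}
\]
Write $h_j=|o_j-o_{j-1}|$. The \emph{coordinate} of a point $p$ of layer $j$ is $o_j+p$. All coordinates are even and lie in $[-M,M]$, and $h_j\le4W\le M$. Since $o_{j+2}-o_j\ge2W$, layers of the same parity occupy disjoint ranges of coordinates.

\medskip
\noindent\textbf{Hubs and Rims.}
Create three vertices $a,b,c$, and give each of $b$ and $c$ a pendant neighbour. Join $b$ and $c$ by two paths $R_1$ and $R_2$ of length $2K$, the \emph{rims}. We orient the rims oppositely by putting $(b_1,c_1)=(b,c)$ and $(b_2,c_2)=(c,b)$. Odd layers are placed on $R_1$ and even layers on $R_2$. The \emph{foot} of a point on $R_i$ with coordinate $z$ is the vertex at distance $K+z$ from $b_i$ along $R_i$.

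\medskip
\noindent\textbf{Stems and Bundles.}
In $G_2$, for every selector $p$ on $R_2$, join its foot to a new vertex $\tp(p)$ by a path of length $W$, the \emph{stem} of $p$. In all other cases, $\tp(p)$ is the foot of $p$. For every point $p$, join $\tp(p)$ to $a$ by $N+1$ paths, the \emph{bundle} of $p$. These paths have length $K-2W$ if $p$ has a stem, and $K-W$ otherwise.

\medskip
\noindent\textbf{Posts and Demands.}
For every post $p$, attach a pendant vertex $\ell(p)$ to its foot. Now let $x$ be a demand of layer $j$, placed on $R_i$. Join its foot to $b_i$ if $o_j>o_{j-1}$, and to $c_i$ otherwise, by a path as long as the part of $R_i$ with the same ends. This path is the \emph{chord} of $x$. Attach a pendant vertex $\ell(x)$ to the vertex of the chord at distance $h_j$ from the foot.

\medskip
Let $P$ be the set of pendant vertices. The reduction outputs $(G,k)$ with $k=|P|+N$. It runs in polynomial time.

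The \emph{cell} $C(p)$ of a point $p$ is the set of vertices $v$ with $\tp(p)\in I(v,a)$. Two vertices $s$ and $t$ are \emph{partners} if $a\in I(s,t)$. Informally, a bundle is covered when its cell contains a solution vertex with a partner in the solution. We first describe the cells and then the partners.

\begin{lemma}
\label{lem:cells}
The following statements hold.
\begin{enumerate}
\item Every bundle path is a shortest path, $\dist(a,b),\dist(a,c)\ge18M$, and $\dist(b,c)=2K$. Every rim and every chord is contained in a shortest $b$--$c$ path.
\item For a post or demand $p$, the vertex $\ell(p)$ lies in $C(p)$ and in no other cell. The pendant neighbours of $b$ and $c$ lie only in cells of posts.
\item The cell of a selector $p$ consists of its stem, if any, and the rim vertices for which the foot of $p$ is a nearest foot. It meets the cell of another point $p'$ exactly when $p$ and $p'$ are consecutive. The intersection is then the single rim vertex midway between their feet.
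\end{enumerate}
In particular, the cells of selectors are pairwise disjoint and avoid $P$.
\end{lemma}

\begin{proof}
Let $Z$ be the cycle $R_1\cup R_2$. A path between vertices of $Z$ that avoids $a$ uses only rims and chords, and each chord can be replaced by an equally long part of $Z$. The route from a foot to $a$ through its own bundle has length $K-W$. Hence, for $v\in V(Z)$,
\begin{equation}
\label{eq:rim}
\dist(v,a)=K-W+(\text{distance along $Z$ from $v$ to a nearest foot}),
\end{equation}
and $v\in C(p)$ exactly when the foot of $p$ is a nearest foot. From a vertex of a stem or bundle other than a foot, it is strictly shorter to go directly towards $a$ than to pass through the foot. So bundle paths are shortest paths, a stem lies only in the cell of its own selector, and neither $a$ nor an internal vertex of a bundle path lies in any cell.

By~\eqref{eq:rim}, both $b$ and $c$ are at distance at least $(K-W)+(K-M)\ge18M$ from $a$. Thus no shortest $b$--$c$ path visits $a$, and $\dist(b,c)=2K$. A chord together with the remaining part of its rim has this length. This proves the first statement.

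For a demand $x$, the route from $\ell(x)$ to $a$ through the foot of $x$ has length less than $12M$. So it is shorter than every route through $b$ or $c$. For a post $p$, the only neighbour of $\ell(p)$ is its foot. A foot lies only in its own cell. The feet nearest to $b$ and to $c$ belong to posts, because every layer begins and ends with a post. This proves the second statement.

A shortest path from an internal vertex of a chord to $a$ enters $Z$ at $b$, at $c$, or at the foot of a demand. So such a vertex is not in the cell of a selector, and we obtain the stated description of these cells. The two feet next to the foot of a selector belong to the points consecutive with it. Coordinates are even, so the midpoints are vertices. This proves the third statement. The final claim follows from (A).
\end{proof}

Call the component of $G-\{a,b,c\}$ that contains the interior of $R_i$ \emph{side $i$}. For a vertex $s$ on side $i$, define
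\[
\lambda(s)=\dist(s,a)-\dist(s,c_i),\qquad \rho(s)=\dist(s,b_i)-\dist(s,a).
\]
Every path between the two sides visits $a$, $b$, or $c$. Comparing the route through $a$ with the other two, we find that vertices $s$ and $t$ on different sides are partners if and only if
\begin{equation}
\label{eq:partner}
\lambda(s)\le\rho(t)\quad\text{and}\quad\lambda(t)\le\rho(s).
\end{equation}

Put $r_1=W$. Put $r_2=W$ in $G_1$ and $r_2=3W$ in $G_2$. On side $i$ we have the following values, where $z$ and $z'$ denote coordinates:
\begin{equation}
\label{eq:values}
(\lambda,\rho)=
\begin{cases}
(z-W,\ z+W) & \text{at a foot, and at $\ell(p)$ for a post $p$},\\
(z-r_i,\ z+r_i) & \text{at $\tp(p)$ for a selector $p$},\\
(z'-W,\ z+W) & \text{midway between consecutive points $z<z'$}.
\end{cases}
\end{equation}
The first and third lines follow from~\eqref{eq:rim}, since the rims are shortest paths. For the second line, climbing a stem lowers the distance to $a$ by $W$. It raises the distances to $b$ and $c$ by $W$, because the routes through the foot have length at most $12M$ and those through $a$ have length at least $18M$.

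\begin{lemma}
\label{lem:partners}
Let $x$ be a demand.
\begin{enumerate}
\item If $x$ has a supplier $p$, then $\tp(p)$ is a partner of $\ell(x)$.
\item Let $t$ be a partner of $\ell(x)$ that is pendant or lies in the cell of a selector. Then $x$ has a supplier $p$, and $t$ lies in $C(p)$ and in no other cell.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x$ belong to layer $j$ and lie on side $i$. Put $z=o_j+x$, $y=o_{j-1}+x$, and $r=r_{3-i}$. In every case, the choice of offsets gives $h_j=W+r-2$. By Lemma~\ref{lem:cells}, we have $\dist(\ell(x),a)=K-W+h_j+1$, and the distances from $\ell(x)$ to $b$ and $c$ can be read along the chord and the rim.

If the chord ends at $b_i$, then $z=y+h_j$, and $(\lambda,\rho)=(z-W,\,z+W-2h_j)$ at $\ell(x)$. If it ends at $c_i$, then $z=y-h_j$, and $(\lambda,\rho)=(z-W+2h_j,\,z+W)$. In both cases,
\begin{equation}
\label{eq:demand}
\lambda(\ell(x))=y+r-2,\qquad \rho(\ell(x))=y-r+2.
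\end{equation}
A supplier of $x$ lies on the other side and has a coordinate $z'$ with $|z'-y|\le2$. So the first statement follows from \eqref{eq:partner}, \eqref{eq:values}, and~\eqref{eq:demand}.

For the second statement, we first locate $t$. The pendant neighbours of $b$ and $c$ are within distance $12M+2$ of $\ell(x)$, but at distance more than $18M$ from $a$. So $t$ is neither of them. If $t$ were on side $i$, then the route along $R_i$ would give $\dist(\ell(x),t)\le4M+2$, whereas $\dist(\ell(x),a)\ge9M$. Hence $t$ is on side $3-i$.

By Lemma~\ref{lem:cells}, some cell contains $t$, and every such cell belongs to a point on side $3-i$. Let $p$ be any point with $t\in C(p)$, and let $z'$ be its coordinate. We have $\dist(t,a)=\dist(t,\tp(p))+\dist(\tp(p),a)$. The triangle inequality and~\eqref{eq:values} therefore give
\[
\lambda(t)\ge\lambda(\tp(p))\ge z'-r,\qquad \rho(t)\le\rho(\tp(p))\le z'+r.
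\]
Together with \eqref{eq:partner} and~\eqref{eq:demand}, these inequalities imply $|z'-y|\le2$. Since $2\le x\le W-2$, the coordinate $z'$ lies in the range of layer $j-1$. Thus $p$ is a point of that layer in $[x-2,x+2]$. By (B), it is the unique supplier of $x$.
\end{proof}

The next two lemmas show that the two instances are equivalent.

\begin{lemma}
\label{lem:forward}
If the \ls\ instance has a solution, then $(G,k)$ is a \yes-instance of \gs.
\end{lemma}

\begin{proof}
For an active selector $p$, put $s_p=\tp(p)$. For a selector $p$ lent to $x$, let $s_p$ be the rim vertex midway between the feet of $p$ and $x$. Let $S$ consist of $P$ and all the vertices $s_p$. Then $|S|=k$. By Lemma~\ref{lem:cells}, the pendant neighbours of $b$ and $c$ cover the rims and the chords. It remains to cover the bundles and the stems.

Let $s$ be the vertex $s_p$ of a selector, or the vertex $\ell(p)$ of a post, in layer $j$. We claim that $s$ has a partner in $S$. By~\eqref{eq:values}, $\lambda(s)\le o_j$ and $\rho(s)\ge o_j+W$. Pair the layers as $\{1,2\},\{3,4\},\dots$, and let $j'$ be paired with $j$. Then $|o_{j'}-o_j|=2W-2$. If $o_{j'}>o_j$, the pendant vertex of post $0$ in layer $j'$ has $(\lambda,\rho)=(o_j+W-2,\,o_j+3W-2)$. Otherwise, the pendant vertex of post $W$ in layer $j'$ has $(\lambda,\rho)=(o_j-2W+2,\,o_j+2)$. In both cases \eqref{eq:partner} holds, and the claim follows.

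It follows that every cell contains a vertex of $S$ with a partner in $S$. For posts, selectors, and demands that receive a lent selector, this is the claim. Any other demand $x$ has an active supplier, so $\ell(x)$ has a partner in $S$ by Lemma~\ref{lem:partners}. If $s\in S\cap C(p)$ has a partner in $S$, then $I(s,a)\subseteq I(S)$, and $I(s,a)$ contains the whole bundle of $p$. So all bundles are covered.

Finally, let $p$ be a selector with a stem. If $p$ is lent, the stem lies in $I(s_p,a)$. If $p$ is active, it lies on a shortest path from $s_p$ to the pendant neighbour of $b$. Thus $S$ is a geodetic set.
\end{proof}

\begin{lemma}
\label{lem:backward}
If $(G,k)$ is a \yes-instance of \gs, then the \ls\ instance has a solution.
\end{lemma}

\begin{proof}
Let $S$ be a geodetic set with $|S|\le k$. It contains $P$ and at most $N$ other vertices. So for every point $p$, some path $Q$ in the bundle of $p$ has no internal vertex in $S$. An internal vertex of $Q$ lies on a shortest path between two vertices $s,t\in S$. This path contains all of $Q$, because the internal vertices of $Q$ have degree two. Name its ends so that it visits $s,\tp(p),a,t$ in this order. Then $s\in C(p)$, and $t$ is a partner of $s$. Hence \emph{every cell contains a vertex of $S$ with a partner in $S$}.

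The $N$ cells of selectors are disjoint and avoid $P$. So $S$ consists of $P$ and exactly one vertex $s_p\in C(p)$ for each selector $p$. If $s_p$ lies in the cell of a demand, lend $p$ to that demand. By Lemma~\ref{lem:cells}, the demand is unique and is consecutive with $p$. Declare all other selectors active.

Let $x$ be a demand that receives no selector. By Lemma~\ref{lem:cells}, $S\cap C(x)=\{\ell(x)\}$, and so $\ell(x)$ has a partner $t\in S$. By Lemma~\ref{lem:partners}, $x$ has a supplier $p$, and $t$ lies in $C(p)$ and in no other cell. Therefore $t=s_p$ and $p$ is active.
\end{proof}

\begin{lemma}
\label{lem:width}
Both graphs are planar and bipartite. Moreover, $\pw(G_1)\le4$, $\fvs(G_1)\le3$, $\pw(G_2)\le5$, and $\fvs(G_2)\le2$.
\end{lemma}

\begin{proof}
Apart from its pendant vertices, $G$ consists of paths of even length between hubs, feet, and tops. So it is bipartite. All chords on side $i$ end at the same hub $e_i$, where $e_1=b$ in both graphs, $e_2=c$ in $G_1$, and $e_2=b$ in $G_2$. Draw $a$, the stems, and the bundles inside the cycle $R_1\cup R_2$. Draw the chords of side $i$ outside the cycle, nested along $R_i$. This gives a planar drawing.

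Deleting $a$, $e_1$, and $e_2$ leaves a forest. Hence $\fvs(G_1)\le3$ and $\fvs(G_2)\le2$.

For the pathwidth, let $H_i$ be the subgraph induced by side $i$ and the three hubs. Every component of $H_i-a-V(R_i)$ has all its outside neighbours in $\{a,e_i,f\}$ for a single foot $f$. In $G_1$, each such component is a caterpillar. In $G_2$, it is a caterpillar or a subdivided star.

Traverse $R_i$ starting at $e_i$, and create the bag $\{a,e_i,u,v\}$ for each edge $uv$. On reaching a foot $f$, insert optimal path decompositions of the components attached to $f$, one after another, with $a,e_i,f$ added to every bag. This is a path decomposition of $H_i$ whose last bag contains $a,b,c$. Its bags have size at most $5$ in $G_1$ and at most $6$ in $G_2$.

Now concatenate the decomposition of $H_1$, one bag consisting of $a,b,c$ and the pendant neighbours of $b$ and $c$, and the reversed decomposition of $H_2$. This is a path decomposition of $G$ of the required width.
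\end{proof}

\gs\ is in \NP, since $I(S)$ can be computed from the distance matrix. Lemmas~\ref{lem:layered}, \ref{lem:forward}, \ref{lem:backward}, and~\ref{lem:width} now prove Theorem~\ref{thm:hard}.

\section{Polynomial-Time Algorithm}
\label{sec:algorithm}

This section proves Theorem~\ref{thm:easy}. A set $X\subseteq V(G)$ is \emph{$r$-thin} if there are vertices $x_1,x_2$ such that every vertex of $X$ is within distance $r$ of $x_1$ or $x_2$. We give an algorithm for tree decompositions with thin adhesion sets, and then construct such decompositions for graphs of pathwidth three.

Write $V=V(G)$. A set $X$ \emph{guards} $U\subseteq V$ if every edge between $U$ and $V\setminus U$ has an endpoint in $X$. In that case, $X$ also guards $V\setminus U$. For $A'\subseteq A\subseteq U$, we say that $A'$ \emph{represents $A$ in $U$} if
\[
I(A'\cup Y)\setminus U=I(A\cup Y)\setminus U\qquad\text{for every } Y\subseteq V\setminus U.
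\]
Representation in $U$ is transitive. It also respects disjoint unions: if $U_1,\dots,U_q$ are disjoint and $A_i'$ represents $A_i$ in $U_i$ for every $i$, then $\bigcup_iA_i'$ represents $\bigcup_iA_i$ in $\bigcup_iU_i$. To see this, replace the sets $A_i$ one at a time, treating the other sets as part of $Y$.

Fix integers $w$ and $r$, and put $\tau=2(2r+1)^{w+1}+2(w+1)^2$.

\begin{lemma}
\label{lem:represent}
Suppose that $U$ is guarded by an $r$-thin set $X$ with $|X|\le w+1$. Then every $A\subseteq U$ is represented in $U$ by a subset of size at most $\tau$.
\end{lemma}

\begin{proof}
For each $u\in X$, fix $x(u)\in\{x_1,x_2\}$ within distance $r$ of $u$. The \emph{type} of a vertex $s$ is the vector $\bigl(\dist(s,u)-\dist(s,x(u))\bigr)_{u\in X}$. Its entries lie in $[-r,r]$, so there are at most $(2r+1)^{w+1}$ types. Put $\delta(s)=\dist(s,x_1)-\dist(s,x_2)$. We form $A'$ as follows.
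\begin{itemize}
\item For each type occurring in $A$, keep a vertex of $A$ of that type with minimum $\delta$, and one with maximum $\delta$.
\item For each $(u,u')\in X\times X$, keep one pair $s,t\in A$ with $\dist(s,t)=\dist(s,u)+\dist(u,u')+\dist(u',t)$, if there is such a pair.
\end{itemize}
Then $|A'|\le\tau$. Let $Y\subseteq V\setminus U$, and let $v\notin U$ lie on a shortest path $Q$ between $s,t\in A\cup Y$. We must show that $v\in I(A'\cup Y)$. This is clear if $s,t\in Y$.

Suppose that $s,t\in A$. Then $Q$ has a vertex $u\in X$ between $s$ and $v$, and a vertex $u'\in X$ between $v$ and $t$, where ends are allowed. So $v\in I(u,u')$, and the pair kept for $(u,u')$ covers $v$.

Suppose that $s\in A$ and $t\in Y$. Then $Q$ has a vertex $u\in X$ between $s$ and $v$, and $v\in I(u,t)$. Let $s'$ be the kept vertex of the same type as $s$ that has minimum $\delta$ if $x(u)=x_1$, and maximum $\delta$ otherwise. For every $u'\in X$,
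\[
\dist(s',u)-\dist(s',u')\le\dist(s,u)-\dist(s,u')\le\dist(u',t)-\dist(u,t).
\]
The first inequality is an equality if $x(u')=x(u)$, and otherwise follows from the choice of $s'$. The second holds because $u\in I(s,t)$. Thus $u$ minimises $\dist(s',u')+\dist(u',t)$ over $u'\in X$. Every $s'$--$t$ path meets $X$, so $u\in I(s',t)$. Hence $v\in I(s',t)$.
\end{proof}

\begin{lemma}
\label{lem:dp}
For fixed $w$ and $r$, \gs\ is solvable in polynomial time if $G$ is given with a tree decomposition of width at most $w$ whose adhesion sets are $r$-thin.
\end{lemma}

\begin{proof}
\emph{Regions.}
Root the decomposition. For a node $z$, let $U_z$ be the set of vertices that occur only in the subtree of $z$. The adhesion set between $z$ and its parent guards $U_z$; at the root, we use the empty set. The set $U_z$ is the disjoint union of the sets of the children of $z$ and at most $w+1$ singletons. A singleton guards itself.

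A union of sets guarded by $X$ is again guarded by $X$. So we may merge, two at a time, the sets of those children of $z$ that have the same adhesion set. Discard empty sets and repetitions. We obtain a rooted tree of \emph{regions} with the following properties. The root is $V$, and the leaves are singletons. Every non-leaf region is the disjoint union of its children, of which there are at most $2^{w+1}+w+1$. Lemma~\ref{lem:represent} applies to every region and to its complement.

\emph{The table.}
We compute a value $\val(U,A,B)$ for every region $U$ and all sets $A\subseteq U$ and $B\subseteq V\setminus U$ of size at most $\tau$. For a leaf $U=\{v\}$, the value is $|A|$ if $v\in I(A\cup B)$, and $\infty$ otherwise. If $U$ has children $U_1,\dots,U_q$, then
\[
\val(U,A,B)=\min\sum_{i=1}^q\val(U_i,A_i,B_i),
\]
where the minimum ranges over all entries of the children that satisfy
\begin{equation}
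\label{eq:compatible}
A\subseteq\bigcup_iA_i
\qquad\text{and}\qquad
B_i\subseteq B\cup\bigcup_{j\ne i}A_j\quad\text{for every } i.
\end{equation}
As $\tau$ and $q$ are bounded by constants, this takes polynomial time. We claim that $\min_A\val(V,A,\emptyset)$ is the minimum size of a geodetic set.

\emph{Soundness.}
We show by induction that if $\val(U,A,B)$ is finite, then there is a set $Z$ of that size with $A\subseteq Z\subseteq U$ and $U\subseteq I(Z\cup B)$. At a leaf, take $Z=A$. Otherwise, let $Z$ be the union of the sets $Z_i$ obtained for a minimising choice of entries. By~\eqref{eq:compatible}, $A\subseteq Z$ and $Z_i\cup B_i\subseteq Z\cup B$ for every $i$. So $Z\cup B$ covers $U$. At the root, $Z$ is a geodetic set.

\emph{Completeness.}
Let $S$ be a geodetic set. Going up the tree, we choose sets $A_U$ that represent $S\cap U$ in $U$. At a leaf, put $A_U=S\cap U$. At any other region, obtain $A_U$ by applying Lemma~\ref{lem:represent} to $\bigcup_iA_{U_i}$ in $U$.

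Going down the tree, we choose sets $B_U$ that represent $S\setminus U$ in $V\setminus U$. Put $B_V=\emptyset$. For a child $U_i$ of $U$, obtain $B_{U_i}$ by applying Lemma~\ref{lem:represent} to $B_U\cup\bigcup_{j\ne i}A_{U_j}$ in $V\setminus U_i$. Here $V\setminus U_i$ is the disjoint union of $V\setminus U$ and the other children. Both choices are valid because representation is transitive and respects disjoint unions.

The chosen sets satisfy~\eqref{eq:compatible}. At a leaf $U=\{v\}$, apply the defining property of $B_U$ with $Y=A_U$. Since $v\in I(S)$, it gives $v\in I(A_U\cup B_U)$. By induction, $\val(U,A_U,B_U)\le|S\cap U|$ for every region $U$. At the root, this proves the claim.
\end{proof}

A path decomposition of width three may have adhesion sets whose three vertices are far apart. The next lemma shows that along any run of such sets, the graph is just three separate forests. We can therefore bypass the run.

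\begin{lemma}
\label{lem:pw3}
Given a graph of pathwidth at most $3$, one can compute in polynomial time a tree decomposition of width at most $7$ whose adhesion sets are $1$-thin.
\end{lemma}

\begin{proof}
We may assume that $G$ has $n\ge5$ vertices. Order them as $v_1,\dots,v_n$ by their first appearance in a path decomposition of width at most $3$. For each $i$, at most three of $v_1,\dots,v_{i-1}$ have a neighbour in $\{v_i,\dots,v_n\}$, since all such vertices lie in the first bag containing $v_i$. Put $B_4=\{v_1,\dots,v_4\}$. For $i>4$, obtain $B_i$ from $B_{i-1}$ by removing a vertex with no neighbour in $\{v_i,\dots,v_n\}$ and adding $v_i$. Then $B_4,\dots,B_n$ is a path decomposition, and its adhesion sets $X_i=B_i\cap B_{i+1}$ have size three.

Call $X_i$ \emph{spread} if its vertices have pairwise distance at least $3$ in $G$. If $X_i$ is not spread, then two of its vertices lie in a ball of radius one, so $X_i$ is $1$-thin.

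Consider a maximal run $X_i,\dots,X_j$ of spread sets, and put $Z=X_i\cup\{v_{i+1},\dots,v_j\}$. We colour $Z$ with three colours so that each set of the run has one vertex of each colour. Start by giving the three vertices of the independent set $X_i$ different colours. Then consider $l=i+1,\dots,j$ in order. All earlier neighbours of $v_l$ lie in $X_{l-1}$, and there are two cases.
\begin{itemize}
\item If $v_l\in X_l$, then $X_l=(X_{l-1}\setminus\{u\})\cup\{v_l\}$ for some $u$. As $X_l$ is spread, the only possible earlier neighbour of $v_l$ is $u$. Give $v_l$ the colour of $u$.
\item If $v_l\notin X_l$, then $X_l=X_{l-1}$. As this set is spread, $v_l$ has at most one neighbour in it. Give $v_l$ the colour of that neighbour, or any colour if there is none.
\end{itemize}
Every vertex of $Z$ has at most one earlier neighbour in $Z$, and that neighbour has the same colour. So the colour classes induce three forests with no edges between them.

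Replace the bags $B_i,\dots,B_{j+1}$ by the single bag $B=B_i\cup B_{j+1}$, which has at most $8$ vertices. Note that $B\cap Z=X_i\cup X_j$. Let $F$ be one of the three forests. It contains exactly one vertex $s$ of $X_i$ and exactly one vertex $t$ of $X_j$, possibly with $s=t$. Take a tree decomposition of $F$ of width at most one whose adhesion sets have size at most one. Add $s$ to all its bags, and attach a bag containing $t$ to $B$. Do this for all three forests.

The result is a tree decomposition of $G$. Indeed, the vertices of $Z\setminus B$ occurred only in the replaced bags, and every edge in a replaced bag lies in $B$ or in one of the forests. All new adhesion sets have at most two vertices, so they are $1$-thin.

Different maximal runs involve disjoint ranges of bags, and so we can treat them all in this way. The adhesion sets that remain along the path are exactly the sets $X_l$ that are not spread.
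\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:easy}]
For $\pw(G)\le3$, combine Lemmas~\ref{lem:pw3} and~\ref{lem:dp}. If $\fvs(G)\le1$, then $\tw(G)\le2$. Take a tree decomposition of width at most two, and contract every edge between equal bags. All adhesion sets now have at most two vertices, so Lemma~\ref{lem:dp} applies.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

Unless $\mathsf{P}=\mathsf{NP}$, \gs\ becomes intractable exactly at pathwidth four and exactly at feedback vertex set number two. The thresholds are the same on planar bipartite graphs.

We have not settled the case where the pathwidth is at most four \emph{and} the feedback vertex set number is at most two. Both of our constructions need a signal to return with a shift after crossing the wheel twice. The graph $G_1$ obtains the shift by sending chords to a third hub, which costs one feedback vertex. The graph $G_2$ obtains it from stems, which cost one unit of pathwidth. Is the problem polynomial when neither is available? Two further questions are whether hardness at pathwidth four persists on subcubic graphs, and how far the large exponent of our algorithm for pathwidth three can be reduced.

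\end{document}
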